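\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\RSet}{\mathtt{R}}
\newcommand{\BestPair}{\textnormal{\textsc{Best-Pair}}}
\newcommand{\PairedSplit}{\textnormal{\textsc{Paired-Split}}}

\title{Through Thick and Thin: New Algorithm and Hardness\\for Submodular Generalized Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

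\begin{document}
\maketitle

\begin{abstract}
In the submodular generalized assignment problem, items are packed into bins, the size of an item depends on the bin receiving it, and the goal is to maximize a monotone submodular function of the packed items. The problem generalizes both a partition matroid constraint and a multiple knapsack constraint, and for each of these the optimal approximation ratio is $1-1/e$. For the general problem, running Continuous Greedy over bin configurations pays this factor twice and guarantees only $1-e^{-(1-1/e)}\approx 0.468$. It is natural to ask whether the second payment can be avoided.

We show that it can be reduced, but not avoided. No algorithm making polynomially many value queries has ratio $0.584$, and when sizes are three-dimensional vectors, none has ratio $0.519$. On the other hand, we give a deterministic $0.502$-approximation for every constant dimension. Thus, from dimension three onward, the approximability of the problem is determined to within $0.017$. Our algorithm is built on the extended multilinear extension of Buchbinder and Feldman, whose coordinates are sets. We use these coordinates to hold full configurations together with short prefixes of them. The resulting solution places total probability about $1.6$ in every bin, yet it can be rounded with no loss.
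\end{abstract}

\section{Introduction}

Assigning items to bins of limited capacity is one of the oldest tasks in combinatorial optimization. In the Generalized Assignment Problem (GAP), both the size and the profit of an item depend on its bin, and one seeks a packing of maximum profit. Fleischer et al.~\cite{FGMS06} gave a $(1-1/e)$-approximation for GAP, and Feige and Vondr\'ak~\cite{FV06} improved on it slightly. When items can substitute for one another, as in coverage problems, the profit is better described by a monotone submodular function $f$ of the set of packed items. We call the resulting problem \emph{Submodular GAP}. We also allow sizes and capacities to be vectors of a constant dimension $d$, which models bins with several resources. As usual, $f$ is accessed through a value oracle (see Section~\ref{sec:prelim} for formal definitions).

The main special cases of Submodular GAP all have the same answer. Already for a cardinality constraint, beating $1-1/e$ requires super-polynomially many queries~\cite{NW78}. For a single bin, this ratio was attained by Sviridenko~\cite{Svi04} when $d=1$, and up to an arbitrarily small loss by Kulik et al.~\cite{KST13} for every constant $d$. For many bins and unit sizes the constraint is a matroid, and the Continuous Greedy algorithm of C\u{a}linescu et al.~\cite{CCPV11} attains $1-1/e$. Finally, when $d=1$ and the size of an item is the same in all bins, we get the submodular multiple knapsack problem. Fairstein et al.~\cite{FKNRS20} gave a $(1-1/e-\eps)$-approximation for it, and Sun et al.~\cite{SZZ23} gave a deterministic one.

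Less is known when sizes depend on the bin.\footnote{Klimm and Knaack~\cite{KK26} recently studied a welfare problem with budget constraints in the random-order online model. We do not consider that problem here.} The existing approach treats every feasible content of a bin (a \emph{configuration}) as a single element, which turns the constraint into a partition matroid of exponential size. Given an $\alpha$-approximation for finding the best configuration of one bin, the greedy algorithm then guarantees $\alpha/(1+\alpha)$~\cite{CK04,GS07}, and Continuous Greedy, applied as C\u{a}linescu et al.~\cite{CCPV11} apply it to GAP, guarantees essentially $1-e^{-\alpha}$. For linear profits $\alpha$ is arbitrarily close to $1$. For submodular ones $\alpha$ is at most $1-1/e$, and the result is
\[
1-e^{-(1-1/e)}\approx 0.468\enspace.
\]
To the best of our knowledge, no better approximation was known for Submodular GAP, and no hardness stronger than $1-1/e\approx0.632$. In particular, it was open whether Submodular GAP admits the ratio $1-1/e$ shared by all the above special cases.

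\subsection{Our Contribution}

We answer this question in the negative, improve the approximation ratio to more than $1/2$, and show that the improved ratio is close to optimal for every $d\geq3$.

Our algorithm uses the \emph{extended multilinear extension} of Buchbinder and Feldman~\cite{BF25}. A fractional solution for this extension can be written as a list $\vy$ of sets, called \emph{blocks}, each with a probability. Its value $F(\vy)$ is the expected value of $f$ on the union of the blocks drawn, where each block is drawn independently with its probability. Buchbinder and Feldman observed that a constant number of blocks suffices to simulate Continuous Greedy, provided that elements are distributed among the blocks by a greedy procedure they call \textsc{Split}. The value of such a short list can be computed exactly. They, and later Chen et al.~\cite{CGLSZ26}, used this idea to derandomize known algorithms. We use it to obtain a ratio that was not known even for randomized algorithms.

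Our starting point is that the greedy algorithm for one bin is more efficient early in its run. It needs the entire capacity to collect a $1-1/e$ fraction of the optimum, but it collects a $1-e^{-1/3}$ fraction using only a third of the capacity. We therefore keep two sets from each run: the full configuration, which is a \emph{thick} block, and its prefix, which is a \emph{thin} block. Throughout the paper, we fix the constants
\[
\rho=\frac{13}{10}\qquad\text{and}\qquad\lambda=\frac{30}{43}\enspace.
\]
Since $(1-1/e)+\rho(1-e^{-1/3})>1$, adding thick blocks at rate $1$ and thin blocks at rate $\rho$ gains as much as an exact single-bin oracle would. Our first step does this for time $\lambda$, in $T$ discrete iterations. We call a list of the resulting shape \emph{$T$-paired} (Definition~\ref{def:paired}). Below, $OPT$ is an optimal solution and $m$ is the number of bins.

\begin{theorem}[Fractional Solution]\label{thm:fractional}
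For all constants $d\geq1$ and $\eps>0$, there is a {\bf deterministic} polynomial time algorithm that, given an instance of Submodular GAP of dimension $d$, outputs a $T$-paired list $\vy$ of $O(\eps^{-3})$ blocks, for $T=O(\eps^{-2})$, such that $F(\vy)\geq(1-e^{-\lambda}-\eps)\cdot f(OPT)$.
\end{theorem}

The blocks meeting a given bin have total probability close to $(1+\rho)\lambda\approx1.6$, so we cannot round by sampling one of them. Instead, we let each bin choose between one thick block and a union of three thin blocks. The second option can fail to pay for the thin blocks only if they overlap heavily in value. But every thick block contains a thin one, so in that case the fractional solution gains little from them as well. The next theorem, proved in Section~\ref{sec:rounding}, shows that these effects balance.

\begin{theorem}[Rounding]\label{thm:rounding}
There is a {\bf deterministic} algorithm that, given a $T$-paired list $\vy$ of $k$ blocks, returns a feasible set $S$ with $f(S)\geq F(\vy)$ using $O(mT^3\cdot2^k)$ value oracle queries.
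\end{theorem}

Since $1-e^{-\lambda}>0.5022$, the two theorems together yield the following.

\begin{corollary}\label{cor:main}
For every constant $d$, Submodular GAP of dimension $d$ has a deterministic polynomial time $0.502$-approximation algorithm.
\end{corollary}

Our last contribution, proved in Section~\ref{sec:hardness}, shows that part of the double loss is inherent. Here $n$ is the number of items.

\begin{theorem}[Inapproximability]\label{thm:hardness}
For every constant $\eps>0$, a (possibly randomized) algorithm for Submodular GAP must make $2^{\Omega(\sqrt n)}$ value oracle queries to guarantee an expected approximation ratio of
\begin{itemize}
\item $1-e^{-e/(e+1)}+\eps$ for any dimension $d\geq3$, where $1-e^{-e/(e+1)}<0.519$.
\item $1-e^{-2\theta}+\eps$ for any dimension $d\geq1$, where $\theta$ is the solution of $e^{-\theta}=1/e+(1-1/e)\theta$, and $1-e^{-2\theta}<0.584$.
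\end{itemize}
\end{theorem}

The second bound holds even when there are only two item sizes, and the size of an item depends on the bin only in that some bins are forbidden to it. Hence, assignment restrictions alone make submodular multiple knapsack strictly harder. The proofs use the known method of hiding an optimal solution behind a function that looks symmetric~\cite{NW78,MSV08,FMV11,Von13}. What is new is that we apply it at two nested levels, inside every bin and across the bins, and use large items to force the two losses to compound.

We do not determine the exact threshold. For $d\geq3$ it lies between $0.502$ and $0.519$, and for $d\in\{1,2\}$ it lies between $0.502$ and $0.584$.

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation and states the problem in the form used below. We write $[k]$ for $\{1,\dotsc,k\}$ and $\vone$ for the all ones vector. Inequalities between vectors are coordinate-wise.

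\paragraph{Submodular Functions:}
For $f\colon2^\cN\to\bR$, let $f(X\mid Y)=f(X\cup Y)-f(Y)$, and let $f(u\mid Y)=f(\{u\}\mid Y)$. The function $f$ is \emph{monotone} if these marginals are non-negative, and \emph{submodular} if $f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq\cN$. We use the following standard facts. If $f$ is monotone and submodular, then $f(X\mid Y)$ is subadditive in $X$ and non-increasing in $Y$. Monotone submodular functions are closed under non-negative linear combinations and under taking the minimum with a constant.

\paragraph{Concentration:}
Hoeffding's inequality~\cite{Hoe63} states that the average of $m$ independent random variables, each taking values in an interval of length $a$, exceeds its expectation by $t>0$ or more with probability at most $e^{-2mt^2/a^2}$.

\paragraph{Our Problem:}
We work with the following form of Submodular GAP. The ground set $\cN$ is partitioned into groups $\cN_1,\dotsc,\cN_m$, one for each bin. Every element $u$ has a size $s(u)\in[0,1]^d$, and $s(X)=\sum_{u\in X}s(u)$. A set $S$ is \emph{feasible} if $s(S\cap\cN_b)\leq\vone$ for every $b\in[m]$. We seek a feasible set maximizing a non-negative monotone submodular function $f\colon2^\cN\to\bR_{\geq0}$, given by an oracle that returns $f(S)$ for any $S\subseteq\cN$.

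This form is equivalent to the one in Section~\ref{sec:introduction-equivalence}.\label{sec:introduction-equivalence} An instance of this form is an assignment instance in which each item fits into only one bin. Conversely, given an assignment instance, scale all capacities to $1$, create a copy of each item for every bin into which it fits, and let the value of a set of copies be the value of the items they represent. This function is monotone and submodular, and a solution containing several copies of an item can discard all but one at no cost.

\section{The Extended Multilinear Extension}\label{sec:extension}

In this section, we recall the extension of~\cite{BF25} and the properties of it that we need. We then define paired lists.

\begin{definition}[Extended Multilinear Extension]
A \emph{list} $\vy$ is a sequence $(X_1,p_1),\dotsc,(X_k,p_k)$ of blocks $X_i\subseteq\cN$ with probabilities $p_i\in[0,1]$. The random set $\RSet(\vy)$ is the union of the blocks drawn when each $X_i$ is drawn independently with probability $p_i$. The \emph{extended multilinear extension} of $f$ is $F(\vy)=\bE[f(\RSet(\vy))]$.
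\end{definition}

In~\cite{BF25}, $\vy$ is a vector indexed by the subsets of $\cN$. A list becomes such a vector once equal blocks are merged. The next observation holds because $\RSet(\vy)$ is determined by $k$ random bits.

\begin{observation}\label{obs:g}
For a list $\vy$ of $k$ blocks, the function $g_\vy(X)=\bE[f(X\cup\RSet(\vy))]$ is monotone and submodular, and can be evaluated exactly using $2^k$ value oracle queries to $f$.
\end{observation}

For $U\subseteq\cN$, let $\vy|_U$ be the list obtained by intersecting every block of $\vy$ with $U$. The following lemma extends to sets the guarantee of the subroutine \textsc{Relax} of~\cite{BF25}.

\begin{lemma}\label{lem:relax}
Let $\vy$ be a list and let $S,U\subseteq\cN$. If $\RSet(\vy|_U)$ and $\RSet(\vy|_{\cN\setminus U})$ are drawn independently, then
\[
\bE[f(S\cup\RSet(\vy|_U)\cup\RSet(\vy|_{\cN\setminus U}))]\geq\bE[f(S\cup\RSet(\vy))]\enspace.
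\]
\end{lemma}
\begin{proof}
Replace the entries $(X,p)$ of $\vy$, one at a time, by the two entries $(X\cap U,p)$ and $(X\setminus U,p)$. Consider one replacement, and condition on the union $Z$ of $S$ with all the other blocks drawn. The expected value changes by
\[
p(1-p)\cdot\big[f(Z\cup(X\cap U))+f(Z\cup(X\setminus U))-f(Z\cup X)-f(Z)\big]\enspace,
\]
which is non-negative by submodularity.
\end{proof}

\begin{definition}[Paired List]\label{def:paired}
A \emph{pair} for bin $b$ consists of sets $A\subseteq B\subseteq\cN_b$ with $s(B)\leq\vone$ and $s(A)\leq\frac13\vone$. We call $B$ thick and $A$ thin. A list $\vy$ is \emph{$T$-paired} if, for every bin $b$, there are pairs $(A_1,B_1),\dotsc,(A_T,B_T)$ for $b$ such that, up to order and empty blocks, $\vy|_{\cN_b}$ is
\[
(B_1,p),(A_1,p'),\dotsc,(B_T,p),(A_T,p')
\]
for some $p\leq1-e^{-\lambda/T}$ and $p'\leq1-e^{-\rho\lambda/T}$. A $T$-paired list is always given together with these pairs.
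\end{definition}

\section{Deterministic Continuous Greedy with Thick and Thin Blocks}\label{sec:greedy}

In this section we prove Theorem~\ref{thm:fractional}. We assume, without loss of generality, that $\eps\leq1/20$ and that $1/\eps$ is an integer. Section~\ref{ssc:split} presents a version of \textsc{Split} that distributes pairs instead of elements, and Section~\ref{ssc:cg} uses it to build the list. Both rely on the following single-bin procedure, which is presented and analyzed in Appendix~\ref{app:pair}.

\begin{proposition}\label{prop:pair}
{\BestPair} gets a bin $b$ and a monotone submodular function $h\colon2^{\cN_b}\to\bR$ with $h(\varnothing)=0$. It is deterministic, runs in $|\cN_b|^{O(d^2/\eps^3)}$ time, and returns a pair $(A,B)$ for $b$ such that
\[
h(B)+\rho\cdot h(A)\geq(1-8\eps)\cdot h(O)\qquad\text{for every }O\subseteq\cN_b\text{ with }s(O)\leq\vone\enspace.
\]
\end{proposition}

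\subsection{The \texorpdfstring{\PairedSplit}{Paired-Split} Algorithm}\label{ssc:split}

Algorithm~\ref{alg:split} maintains $\ell=1/\eps$ thick blocks, each with a thin block inside it. Every bin computes a pair against each thick block, and joins the block for which its pair gains the most.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\PairedSplit$(g)$}\label{alg:split}
Let $\ell\gets1/\eps$, and let $A^j\gets\varnothing$ and $B^j\gets\varnothing$ for every $j\in[\ell]$.\\
\For{$b=1$ \KwTo $m$}{
 For every $j\in[\ell]$, define $h_j(X)=g(X\mid B^j)$ for $X\subseteq\cN_b$, and run \BestPair$(b,h_j)$.\\
 Choose the index $j$ whose returned pair $(A,B)$ maximizes $h_j(B)+\rho\cdot h_j(A)$.\\
 Update $A^j\gets A^j\cup A$ and $B^j\gets B^j\cup B$.
}
\Return $(A^1,B^1),\dotsc,(A^\ell,B^\ell)$.
\end{algorithm}

\begin{lemma}\label{lem:split}
If $g$ is monotone and submodular, then the output of Algorithm~\ref{alg:split} satisfies
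\[
\Gamma\triangleq\sum_{j=1}^{\ell}\big[g(B^j\mid\varnothing)+\rho\cdot g(A^j\mid\varnothing)\big]\geq(1-9\eps)\cdot g(OPT\mid\varnothing)\enspace.
\]
\end{lemma}
\begin{proof}
Let $O_b=OPT\cap\cN_b$, and consider the iteration of bin $b$, in which index $j$ and pair $(A,B)$ are chosen. Since $A^j\subseteq B^j$, we have $g(A\mid A^j)\geq h_j(A)$. Hence, the iteration increases $\Gamma$ by at least $h_j(B)+\rho\cdot h_j(A)$. By Proposition~\ref{prop:pair} and the choice of $j$, this is at least $(1-8\eps)\cdot h_{j'}(O_b)$ for every $j'\in[\ell]$. The thick blocks only grow, so $h_{j'}(O_b)\geq g(O_b\mid B^{j'})$, where from now on $B^{j'}$ denotes the final block. Averaging over $j'$ and summing over the bins gives
\[
\Gamma\geq\frac{1-8\eps}{\ell}\sum_{j=1}^{\ell}\sum_{b=1}^{m}g(O_b\mid B^j)\geq\frac{1-8\eps}{\ell}\sum_{j=1}^{\ell}g(OPT\mid B^j)\enspace,
\]
where the second inequality holds by subadditivity. By monotonicity, $g(OPT\mid B^j)\geq g(OPT\mid\varnothing)-g(B^j\mid\varnothing)$ and $\sum_jg(B^j\mid\varnothing)\leq\Gamma$. Therefore, $\Gamma\geq(1-8\eps)\cdot g(OPT\mid\varnothing)-\eps\Gamma$. The lemma follows since $(1-8\eps)/(1+\eps)\geq1-9\eps$.
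\end{proof}

\subsection{Deterministic Continuous Greedy}\label{ssc:cg}

Our fractional algorithm appears as Algorithm~\ref{alg:cg}. We first verify the shape of its output, and then bound its value.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Paired Continuous Greedy}$(f)$}\label{alg:cg}
Let $T\gets1/\eps^2$ and $\delta\gets(1-\eps)\lambda/T$, and let $\vy^0$ be the empty list.\\
\For{$t=1$ \KwTo $T$}{
 Let $(A^1,B^1),\dotsc,(A^\ell,B^\ell)\gets\PairedSplit(g_{\vy^{t-1}})$.\\
 Obtain $\vy^t$ from $\vy^{t-1}$ by appending $(B^j,\delta)$ and $(A^j,\rho\delta)$ for every $j\in[\ell]$.
}
\Return $\vy^T$.
\end{algorithm}

\begin{lemma}\label{lem:shape}
The list $\vy^T$ is $T$-paired and has $2/\eps^3$ blocks. Algorithm~\ref{alg:cg} runs in polynomial time when $d$ and $\eps$ are constants.
\end{lemma}
\begin{proof}
Each iteration appends $2/\eps$ blocks. Up to empty blocks, their restriction to $\cN_b$ is the single pair chosen for bin $b$ in this iteration, with probabilities $\delta$ and $\rho\delta$. Both $x=\lambda/T$ and $x=\rho\lambda/T$ are at most $\eps^2$, and thus satisfy $(1-\eps)x\leq x-x^2\leq1-e^{-x}$. So the probabilities obey Definition~\ref{def:paired}. The algorithm calls {\BestPair} $m/\eps^3$ times, and by Observation~\ref{obs:g}, each query made by these calls costs $2^{O(1/\eps^3)}$ queries to $f$.
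\end{proof}

\begin{lemma}\label{lem:value}
$F(\vy^T)\geq(1-e^{-\lambda}-9\eps)\cdot f(OPT)$.
\end{lemma}
\begin{proof}
Fix an iteration $t$, and let $g=g_{\vy^{t-1}}$. If $Z$ is the union of the blocks drawn among those appended in this iteration, then $F(\vy^t)-F(\vy^{t-1})=\bE[g(Z\mid\varnothing)]$. The probabilities of these blocks sum to $\ell(1+\rho)\delta<2\eps$. Hence, a new block of probability $p$ is the only new block drawn with probability at least $(1-2\eps)p$. All other outcomes contribute non-negatively, so Lemma~\ref{lem:split} gives
\[
F(\vy^t)-F(\vy^{t-1})\geq(1-2\eps)\delta\cdot\Gamma\geq(1-11\eps)\delta\cdot g(OPT\mid\varnothing)\geq(1-11\eps)\delta\cdot\big[f(OPT)-F(\vy^{t-1})\big]\enspace,
\]
where the last inequality uses $g(OPT)\geq f(OPT)$ and $g(\varnothing)=F(\vy^{t-1})$. Since $F(\vy^0)\geq0$, induction on $t$ yields
\[
f(OPT)-F(\vy^T)\leq e^{-(1-11\eps)\delta T}\cdot f(OPT)\leq e^{-(1-12\eps)\lambda}\cdot f(OPT)\leq(e^{-\lambda}+9\eps)\cdot f(OPT)\enspace.\qedhere
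\]
\end{proof}

Theorem~\ref{thm:fractional} follows from Lemmata~\ref{lem:shape} and~\ref{lem:value} after dividing $\eps$ by $9$.

\section{Deterministically Rounding Paired Lists}\label{sec:rounding}

In this section we prove Theorem~\ref{thm:rounding}. The main step, in Section~\ref{ssc:one}, rounds a single bin. Section~\ref{ssc:all} applies this step to the bins one after another.

\subsection{Rounding a Single Bin}\label{ssc:one}

Let $(A_1,B_1),\dotsc,(A_T,B_T)$ be the pairs of bin $b$ in a $T$-paired list. The \emph{candidates} of $b$ are the sets $B_t$ for $t\in[T]$, and the sets $A_{t_1}\cup A_{t_2}\cup A_{t_3}$ for $t_1,t_2,t_3\in[T]$. Every candidate has size at most $\vone$. The next lemma is the reason for our choice of $\lambda$.

\begin{lemma}\label{lem:one}
Let $\vy$ be a $T$-paired list, and let $h\colon2^{\cN_b}\to\bR$ be monotone and submodular with $h(\varnothing)=0$. Then some candidate $X$ of bin $b$ satisfies $h(X)\geq\bE[h(\RSet(\vy|_{\cN_b}))]$.
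\end{lemma}
\begin{proof}
Let $\beta=\frac1T\sum_th(B_t)$. For $k\geq0$, let $\varphi(k)=\bE[h(A_{t_1}\cup\dots\cup A_{t_k})]$, where the indices are independent and uniform in $[T]$. Both $\beta$ and $\varphi(3)$ are averages of values of candidates. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\bE[h(\RSet(\vy|_{\cN_b}))]\leq\lambda\beta+(1-\lambda)\varphi(3)\enspace.
\end{equation}
Let $a_k=\varphi(k)-\varphi(k-1)$. By monotonicity and submodularity, $a_1\geq a_2\geq\dots\geq0$.

Make a Poisson number of \emph{thick draws} with mean $\lambda$, and an independent Poisson number of \emph{thin draws} with mean $\rho\lambda$. Each draw picks an independent uniform $t\in[T]$, and takes $B_t$ if it is thick and $A_t$ if it is thin. Let $Z$ be the union of the sets taken. Each $B_t$ is taken with probability $1-e^{-\lambda/T}$, each $A_t$ is taken with probability $1-e^{-\rho\lambda/T}$, and these events are independent. By Definition~\ref{def:paired} and monotonicity, the left hand side of~\eqref{eq:goal} is at most $\bE[h(Z)]$.

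Let $U$ be the union of the sets $A_t$ over all draws, thick and thin. A thick draw with index $t$ has $A_t\subseteq U$, and so $h(B_t\mid U)\leq h(B_t)-h(A_t)$. The total number $N$ of draws is Poisson with mean $\mu=(1+\rho)\lambda=69/43$. By subadditivity,
\begin{equation}\label{eq:draws}
\bE[h(Z)]\leq\bE[h(U)]+\lambda(\beta-a_1)=\bE[\varphi(N)]+\lambda(\beta-a_1)\enspace.
\end{equation}
Since $a_k\leq a_3$ for $k\geq3$, every integer $k\geq0$ satisfies
\[
\varphi(k)\leq(a_1-a_2)\min\{k,1\}+(a_2-a_3)\min\{k,2\}+a_3k\enspace.
\]
The three coefficients are non-negative, and
\[
\bE[\min\{N,1\}]\leq1\enspace,\qquad\bE[\min\{N,2\}]=2-(2+\mu)e^{-\mu}\leq2-\lambda\enspace,\qquad\bE[N]=\mu=3-2\lambda\enspace,
\]
where the middle inequality holds because $(2+\mu)e^{-\mu}>0.72>\lambda$. Hence,
\[
\bE[\varphi(N)]\leq(a_1-a_2)+(2-\lambda)(a_2-a_3)+(3-2\lambda)a_3=a_1+(1-\lambda)(a_2+a_3)\enspace.
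\]
Plugging this into~\eqref{eq:draws} gives $\bE[h(Z)]\leq\lambda\beta+(1-\lambda)(a_1+a_2+a_3)$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{The Main Rounding Algorithm}\label{ssc:all}

The complete rounding appears as Algorithm~\ref{alg:round}. For $0\leq b\leq m$, we write $\vy_{>b}$ for the restriction of $\vy$ to $\cN_{b+1}\cup\dots\cup\cN_m$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Paired-Rounding}$(f,\vy)$}\label{alg:round}
Let $S_0\gets\varnothing$.\\
\For{$b=1$ \KwTo $m$}{
 Let $X_b$ be a candidate $X$ of bin $b$ maximizing $\bE[f(S_{b-1}\cup X\cup\RSet(\vy_{>b}))]$.\\
 Let $S_b\gets S_{b-1}\cup X_b$.
}
\Return $S_m$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
The output is feasible because it consists of one candidate of each bin. A bin has at most $T+T^3$ candidates, and each is evaluated using $2^k$ queries by Observation~\ref{obs:g}.

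Let $V_b=\bE[f(S_b\cup\RSet(\vy_{>b}))]$. Then $V_0=F(\vy)$ and $V_m=f(S_m)$, so it remains to show that $V_b\geq V_{b-1}$ for every $b\in[m]$. Define $h(X)=g_{\vy_{>b}}(X\mid S_{b-1})$ for $X\subseteq\cN_b$. Then
\[
V_{b-1}\leq g_{\vy_{>b}}(S_{b-1})+\bE[h(\RSet(\vy|_{\cN_b}))]\leq g_{\vy_{>b}}(S_{b-1})+h(X_b)=V_b\enspace,
\]
where the first inequality is Lemma~\ref{lem:relax} applied to the list $\vy_{>b-1}$ with $U=\cN_b$, and the second follows from Lemma~\ref{lem:one} and the choice of $X_b$.
\end{proof}

\section{Inapproximability}\label{sec:hardness}

In this section we prove Theorem~\ref{thm:hardness}. Section~\ref{ssc:hide} describes a way to hide one entry in each row of an array. Sections~\ref{ssc:three} and~\ref{ssc:scalar} apply it at two levels to obtain the two bounds. Throughout, $\eta\in(0,1/4)$ is a small constant, $K=\lceil2\eta^{-1}\ln(1/\eta)\rceil$, and $m\geq2$ is a growing parameter.

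\subsection{Hiding a Solution}\label{ssc:hide}

We begin with two standard lemmata, which we prove for completeness.

\begin{lemma}\label{lem:compose}
Let $\Psi$ be a continuously differentiable function on a product of two intervals, whose partial derivatives are non-negative and non-increasing in both variables. If $p$ and $q$ are monotone submodular functions with values in these intervals, then $S\mapsto\Psi(p(S),q(S))$ is monotone and submodular.
\end{lemma}
\begin{proof}
Monotonicity is clear. Let $S\subseteq S'$ and $u\notin S'$. Let $v\leq v'$ be the values of $(p,q)$ at $S$ and $S'$, and let $w\geq w'\geq0$ be the vectors of marginals of $u$ at these sets. Then
\[
\Psi(v'+w')-\Psi(v')\leq\Psi(v+w')-\Psi(v)\leq\Psi(v+w)-\Psi(v)\enspace,
\]
since the gradient of $\Psi$ is non-increasing and non-negative, respectively.
\end{proof}

\begin{lemma}\label{lem:blind}
Fix a constraint, a function $f_0$, and a random function $f$ with values in $[0,1]$. Suppose that $\Pr[f(S)\neq f_0(S)]\leq\zeta$ for every set $S$, and that $f_0(S)\leq\alpha$ for every feasible $S$, where $\alpha\geq0$. Then every algorithm making at most $Q$ queries has expected value at most $\alpha+(Q+1)\zeta$ on some function in the support of $f$.
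\end{lemma}
\begin{proof}
Fix the random bits of the algorithm, and run it on $f_0$, stopping it if it attempts more than $Q$ queries. With probability at least $1-(Q+1)\zeta$, the functions $f$ and $f_0$ agree on all the sets queried and on the output, if there is one. In this event the algorithm behaves identically on $f$, and obtains value at most $\alpha$. The lemma follows by averaging.
\end{proof}

Define $\psi\colon[0,1]\to\bR$ by $\psi(x)=e^{-x}$ for $x\leq\eta$, and $\psi(x)=e^{-\eta}(1+\eta-x)$ for $x>\eta$. This function is positive, decreasing, convex and continuously differentiable, and it satisfies $\psi(x)\leq\min\{e^{-x},1+\eta-x\}$. Consider an array $P=(p_{ij})$ of numbers in $[0,1]$ with $m$ rows and at least $K$ columns, and a \emph{selection} $J=(j_1,\dotsc,j_m)$ of one column for each row. Let
\[
x=\frac1m\sum_ip_{ij_i}\qquad\text{and}\qquad z=\frac1m\sum_{i,j}p_{ij}\enspace,
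\]
and define
\[
H_J(P)=\min\big\{1-\eta,\;1-\psi(x)e^{-(z-x)}\big\}\qquad\text{and}\qquad H(P)=\min\big\{1-\eta,\;1-e^{-z}\big\}\enspace.
\]

\begin{lemma}\label{lem:hide}
The following hold.
\begin{enumerate}
\item If the entries of $P$ are monotone submodular functions with values in $[0,1]$, then so is $H_J(P)$.
\item $H_J(P)\geq x-\eta$.
\item If $P$ is fixed and $J$ is uniformly random, then $\Pr[H_J(P)\neq H(P)]\leq e^{-m\eta^2/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, note that both $x$ and $z-x$ are non-negative combinations of entries. Apply Lemma~\ref{lem:compose} to $\Psi(x,y)=1-\psi(x)e^{-y}$, and then take the minimum with $1-\eta$. The second part follows from $\psi(x)\leq1+\eta-x$ and $x\leq1$.

For the third part, suppose first that $z\geq\ln(1/\eta)$. Then $\psi(x)e^{-(z-x)}\leq e^{-z}\leq\eta$, and both expressions equal $1-\eta$. Otherwise, $\bE[x]\leq z/K\leq\eta/2$. By Hoeffding's inequality, $x\leq\eta$ with probability at least $1-e^{-m\eta^2/2}$, and then $\psi(x)e^{-(z-x)}=e^{-z}$.
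\end{proof}

The inner level of both constructions is the same. A \emph{cloud} $D$ is a set of $mK$ elements arranged in an $m\times K$ array, together with its own independent uniformly random selection. We call the $m$ selected elements \emph{planted}. Let $q_D(S)$ be the value of $H_J$, for this selection $J$, on the array indicating which elements of $D$ belong to $S$. The corresponding value of $H$ is
\[
q^0_D(S)=\min\big\{1-\eta,\;1-e^{-|S\cap D|/m}\big\}\enspace.
\]
By Lemma~\ref{lem:hide}, $q_D$ is monotone and submodular, and $q_D(S)\geq1-\eta$ when $S$ contains the planted elements. Moreover, $q_D(S)=q_D^0(S)$ with probability at least $1-e^{-m\eta^2/2}$ for every fixed $S$.

\subsection{Three Dimensions}\label{ssc:three}

There are $m$ bins. For each $c\in[K]$, bin $b$ has a \emph{large} element $u_{bc}$ and a cloud $D_{bc}$. With $M=2m$, the sizes are
\[
s(u_{bc})=\big(0,\;1-M^{-c},\;1-M^{c-K-1}\big)\qquad\text{and}\qquad s(v)=\frac1m\big(1,\;M^{-c},\;M^{c-K-1}\big)\quad\forall v\in D_{bc}\enspace.
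\]

\begin{observation}\label{obs:sizes}
The element $u_{bc}$ fits into bin $b$ together with any $m$ elements of $D_{bc}$. Conversely, a feasible content of bin $b$ has at most $m$ cloud elements and at most one large element, and if it contains $u_{bc}$, then all its cloud elements belong to $D_{bc}$.
\end{observation}
\begin{proof}
The first set has size exactly $\vone$. The first coordinate allows at most $m$ cloud elements, and two large elements overflow the second coordinate. Next to $u_{bc}$, the free capacities in the last two coordinates are $M^{-c}$ and $M^{c-K-1}$. An element of $D_{bc'}$ needs at least twice the former if $c'<c$, and at least twice the latter if $c'>c$.
\end{proof}

Let $L(S)$ be the $m\times K$ array indicating which large elements belong to $S$. Let $P(S)$ and $P^0(S)$ be the arrays whose $(b,c)$ entries are $q_{D_{bc}}(S)$ and $q^0_{D_{bc}}(S)$. For a uniformly random selection $J=(c_1,\dotsc,c_m)$ and $w=1/(e+1)$, define
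\[
f(S)=w\cdot H_J(L(S))+(1-w)\cdot H_J(P(S))\enspace,\qquad f_0(S)=w\cdot H(L(S))+(1-w)\cdot H(P^0(S))\enspace.
\]

\begin{lemma}\label{lem:three}
The function $f$ is always monotone and submodular, takes values in $[0,1]$, and has a feasible set of value at least $1-2\eta$. For every set $S$, $\Pr[f(S)\neq f_0(S)]\leq(mK+2)e^{-m\eta^2/2}$. For every feasible set $S$, $f_0(S)\leq1-e^{-e/(e+1)}$.
\end{lemma}
\begin{proof}
The first properties follow from the first part of Lemma~\ref{lem:hide}. Put in each bin $b$ the element $u_{bc_b}$ and the planted elements of $D_{bc_b}$. This is feasible by Observation~\ref{obs:sizes}. The selected entries of both $L$ and $P$ are then at least $1-\eta$, so the value is at least $1-2\eta$ by the second part of Lemma~\ref{lem:hide}.

For a fixed $S$, we have $f(S)=f_0(S)$ whenever $P(S)=P^0(S)$ and $H_J$ agrees with $H$ on the two fixed arrays $L(S)$ and $P^0(S)$. The bound on the probability follows from a union bound over the $mK$ clouds and these two arrays.

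Finally, let $S$ be feasible, and let $y$ be the fraction of bins in which it has a large element. By Observation~\ref{obs:sizes}, the row of such a bin in $P^0(S)$ has at most one non-zero entry, and this entry is at most $1-1/e$. Any other row sums to at most $1$, because $q^0_D(S)\leq|S\cap D|/m$. Hence, the entries of $P^0(S)$ sum to at most $m(1-y/e)$, and
\[
f_0(S)\leq w(1-e^{-y})+(1-w)(1-e^{-(1-y/e)})\leq1-e^{-wy-(1-w)(1-y/e)}=1-e^{-e/(e+1)}\enspace,
\]
where the second inequality holds by concavity, and the equality holds since $w=(1-w)/e$.
\end{proof}

The instance has $n=O_\eta(m^2)$ elements. By Lemmata~\ref{lem:blind} and~\ref{lem:three}, an algorithm making at most $e^{m\eta^2/4}$ queries has ratio at most $(1-e^{-e/(e+1)}+o(1))/(1-2\eta)$. Choosing $\eta$ small enough proves the first part of Theorem~\ref{thm:hardness} for $d=3$, and padding the sizes with zeros extends it to larger $d$.

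We remark that the same argument explains the earlier ratio of $0.468$. Delete the large elements, use the objective $H_J(P(S))$, and allow each bin to hold up to $m$ elements of a single cloud. This is no longer an instance of Submodular GAP, but its single-bin problem still has a $(1-1/e)$-approximation. Every row of $P^0(S)$ now sums to at most $1-1/e$, so no efficient algorithm beats $1-e^{-(1-1/e)}$ by a constant. Thus, Corollary~\ref{cor:main} cannot be obtained from a single-bin approximation alone. Our algorithm uses the additional fact that parts of different configurations can share a bin.

\subsection{One Dimension}\label{ssc:scalar}

There are now $2m$ bins, arranged in $m$ couples. Every bin has $K$ large elements of size $1$, and one cloud whose elements have size $1/m$. Let $L(S)$ be the $m\times2K$ array whose $i$-th row indicates which large elements of couple $i$ belong to $S$. A uniformly random selection $J$ picks one large element in each couple, and we \emph{mark} the bin of this element. Let $x(S)$ be the average of $q_D(S)$ over the clouds of the unmarked bins, and let $y(S)$ be the same average for the marked bins.

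To hide the marks, we use the following function on $[0,1]^2$, which is in the spirit of~\cite{FMV11}.
\[
G(x,y)=1-\Big(1-\frac{x+y}{2}\Big)^2+\frac14\max\{0,|x-y|-\eta\}^2\enspace.
\]
Its derivative with respect to $x$ is $1-y-\eta/2$ when $x-y>\eta$, is $1-(x+y)/2$ when $|x-y|\leq\eta$, and is $1-y+\eta/2$ when $y-x>\eta$. This derivative is continuous, non-negative and non-increasing in both variables. By symmetry, $G$ obeys the conditions of Lemma~\ref{lem:compose}. Its values lie between $G(0,0)=0$ and $G(1,1)=1$.

Let $a=1-1/e$, let $\theta$ be the solution of $e^{-\theta}=1/e+a\theta$, and let $w=a/(a+e^{-\theta})$. Denoting by $\bar q(S)$ the average of $q^0_D(S)$ over all $2m$ clouds, we define
\begin{align*}
f(S)&=w\cdot H_J(L(S))+(1-w)\cdot G(x(S),y(S))\enspace,\\
f_0(S)&=w\cdot H(L(S))+(1-w)\cdot\big[1-(1-\bar q(S))^2\big]\enspace.
\end{align*}

\begin{lemma}\label{lem:scalar}
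The function $f$ is always monotone and submodular, takes values in $[0,1]$, and has a feasible set of value at least $1-2\eta$. For every set $S$, $\Pr[f(S)\neq f_0(S)]\leq(2m+3)e^{-m\eta^2/2}$. For every feasible set $S$, $f_0(S)\leq1-e^{-2\theta}$.
\end{lemma}
\begin{proof}
The first properties follow from Lemmata~\ref{lem:compose} and~\ref{lem:hide}. Put the selected large element in every marked bin, and the planted elements in every unmarked bin. For this feasible set, $H_J(L)\geq1-\eta$, and the value of $G$ is at least $G(1-\eta,0)=(1-\eta)(1-\eta/2)+\eta^2/4\geq1-2\eta$.

Fix a set $S$, and define $x^0$ and $y^0$ like $x(S)$ and $y(S)$, but using $q_D^0$ instead of $q_D$. Then $(x^0+y^0)/2=\bar q(S)$, and $x^0-y^0$ is an average of $m$ independent mean zero variables in $[-1,1]$, one for each couple. By Hoeffding's inequality, $|x^0-y^0|\leq\eta$ with probability at least $1-2e^{-m\eta^2/2}$. If this happens, $q_D(S)=q^0_D(S)$ for all $2m$ clouds, and $H_J(L(S))=H(L(S))$, then $f(S)=f_0(S)$. A union bound gives the stated probability.

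Finally, let $S$ be feasible, and let $z$ be the fraction of bins in which it has a large element. These bins contain nothing else, and every other bin contains at most $m$ cloud elements. Hence, $H(L(S))\leq1-e^{-2z}$ and $1-\bar q(S)\geq1/e+az$, which gives
\[
1-f_0(S)\geq w\cdot e^{-2z}+(1-w)\cdot(1/e+az)^2\enspace.
\]
The right hand side is convex in $z$. At $z=\theta$ its value is $e^{-2\theta}$, and its derivative is $2e^{-\theta}[(1-w)a-we^{-\theta}]=0$. Thus, it is at least $e^{-2\theta}$ for every $z$.
\end{proof}

The second part of Theorem~\ref{thm:hardness} follows from Lemmata~\ref{lem:blind} and~\ref{lem:scalar} exactly as the first part did. For the numerical bound, note that $0.645<e^{-0.4385}<0.64501$, while $1/e+0.4385a>0.64506$. Therefore, $\theta<0.4385$, and $1-e^{-2\theta}<1-0.645^2<0.584$.

\section{Concluding Remarks}

We showed that Submodular GAP does not admit the ratio $1-1/e$ of its special cases, and that it does admit a deterministic ratio above $1/2$. The algorithm uses the extended multilinear extension to hold fractional solutions that mix full configurations with parts of them.

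The main remaining question is the exact threshold. For $d\geq3$, the bound $1-e^{-e/(e+1)}$ of Theorem~\ref{thm:hardness} is the value that our calculation would give if a thin block collected value at the full rate per unit of capacity. Thinner blocks approach this rate, but they must be drawn more often, and then the bound on $\bE[\min\{N,2\}]$ in Lemma~\ref{lem:one} fails. A different rounding seems necessary to close the gap. For $d=1$ the gap is wider, and we suspect that the algorithm is the side to improve, since it does not use the fact that scalar residual capacities are totally ordered. It would also be interesting to know whether our oracle bounds have NP-hardness analogs for explicitly given coverage functions.

\appendix
\section{Presentation and Analysis of \texorpdfstring{\BestPair}{Best-Pair}}\label{app:pair}

In this section we prove Proposition~\ref{prop:pair}. The procedure combines two known techniques: enumeration of the most valuable elements~\cite{Svi04,KST13}, and the multiplicative weights greedy algorithm of Azar and Gamzu~\cite{AG12}. We give the analysis in full because we need a guarantee for a prefix of the greedy solution as well.

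The procedure appears as Algorithm~\ref{alg:pair}. In it, a ratio with denominator $\kappa(u)=0$ counts as $+\infty$, and $\sigma_i(u)=0$ when $r_i=0$. We write $\sigma_i(X)$ for $\sum_{u\in X}\sigma_i(u)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\BestPair$(b,h)$}\label{alg:pair}
Let $\xi\gets\eps^2/d$ and $k\gets d^2/\eps^3$.\\
\For{every $L\subseteq\cN_b$ with $|L|\leq k$ and $s(L)\leq\vone$}{
 Let $r\gets\vone-s(L)$. Call $u\in\cN_b\setminus L$ \emph{small} if $s(u)\leq\xi r$, and let $\sigma_i(u)\gets s_i(u)/r_i$.\\
 Let $S\gets\varnothing$, $\tau\gets0$, and $W_i\gets1$ for every $i\in[d]$.\\
 \While{some small element is not in $S$}{
  Define $\kappa(u)=\sum_iW_i\sigma_i(u)/\sum_iW_i$ for every small $u$.\\
  Choose a small $u\notin S$ maximizing $h(u\mid L\cup S)/\kappa(u)$.\\
  Add $u$ to $S$, increase $\tau$ by $\kappa(u)$, and multiply each $W_i$ by $1+(d/\eps)\sigma_i(u)$.
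 }
 For $t\geq0$, let $S(t)$ be the last value that $S$ had while $\tau\leq t$.\\
 Record $A=S(1/3-2\eps)$ and $B=L\cup S(1-2\eps)$.
}
\Return the recorded $(A,B)$ maximizing $h(B)+\rho\cdot h(A)$.
\end{algorithm}

The running time is clearly as stated. We first show that the output is a pair.

\begin{lemma}
Every recorded $(A,B)$ is a pair for bin $b$.
\end{lemma}
\begin{proof}
Clearly $A\subseteq B$. Adding $u$ multiplies $\sum_iW_i$ by $1+(d/\eps)\kappa(u)$, so $W_i\leq d\cdot e^{(d/\eps)\tau}$ at all times. A small element has $(d/\eps)\sigma_i(u)\leq\eps$, and $\ln(1+x)\geq x/(1+\eps)$ for $x\in[0,\eps]$. Hence, $\ln W_i\geq(d/\eps)\sigma_i(S)/(1+\eps)$. Combining the two bounds with $\ln d\leq d$ gives
\[
\sigma_i(S)\leq(1+\eps)(\tau+\eps)\enspace.
\]
If $\tau\leq t-2\eps$ for some $t\leq1$, then the right hand side is at most $t$, and so $s(S)\leq t\cdot r$. Taking $t=1/3$ and $t=1$ yields $s(A)\leq\frac13\vone$ and $s(B)\leq s(L)+r=\vone$.
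\end{proof}

It remains to bound the value of the best recorded pair.

\begin{lemma}
For every $O\subseteq\cN_b$ with $s(O)\leq\vone$, some recorded $(A,B)$ satisfies $h(B)+\rho\cdot h(A)\geq(1-8\eps)\cdot h(O)$.
\end{lemma}
\begin{proof}
Order $O$ greedily, each time taking an element of largest marginal with respect to the previous ones. Consider the iteration in which $L$ consists of the first $k$ elements in this order, or $L=O$ if $|O|\leq k$. Every $u\in O\setminus L$ has $h(u\mid L)\leq h(O)/k$. Since $s(O\setminus L)\leq r$, at most $d/\xi=\eps k$ elements of $O\setminus L$ are not small. Letting $D$ be the set of small elements of $O\setminus L$, we get
\begin{equation}\label{eq:drop}
h(L\cup D)\geq(1-\eps)\cdot h(O)\enspace.
\end{equation}

Let $v=h(D\mid L)$. We claim that whenever an element $u$ is chosen,
\begin{equation}\label{eq:step}
h(u\mid L\cup S)\geq\kappa(u)\cdot\big[v-h(S\mid L)\big]\enspace.
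\end{equation}
This is trivial if $\kappa(u)=0$. Otherwise, let $R$ be the ratio of $u$, which is finite and maximal. We have $\sum_{u'\in D}\kappa(u')\leq1$ because $\sigma_i(D)\leq1$ for every $i$. Thus,
\[
v-h(S\mid L)\leq\sum_{u'\in D\setminus S}h(u'\mid L\cup S)\leq R\cdot\sum_{u'\in D\setminus S}\kappa(u')\leq R\enspace,
\]
which proves~\eqref{eq:step}. By induction, $v-h(S\mid L)\leq e^{-\tau}v$ at all times.

Each element increases $\tau$ by at most $\xi\leq\eps$. Hence, $S(t)$ either contains all the small elements, including those of $D$, or is reached with $\tau\geq t-\eps$. In both cases $h(S(t)\mid L)\geq(1-e^{-(t-\eps)})v$. It follows that
\[
h(B)\geq h(L)+(1-e^{-1}-3\eps)v\qquad\text{and}\qquad h(A)\geq h(A\mid L)\geq(1-e^{-1/3}-3\eps)v\enspace.
\]
Since $(1-e^{-1})+\rho(1-e^{-1/3})>1$ and $3(1+\rho)<7$, we conclude that
\[
h(B)+\rho\cdot h(A)\geq h(L)+(1-7\eps)v\geq(1-7\eps)\cdot h(L\cup D)\geq(1-8\eps)\cdot h(O)\enspace,
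\]
where the last inequality holds by~\eqref{eq:drop}.
\end{proof}

\end{document}
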